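\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[margin=1.25in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NE}{\mathbf{NE}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
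\newtheorem{Example}[Theorem]{Example}
\bibpunct{(}{)}{; }{a}{,}{,}

\begin{document}

\title[A comparison approach to differential games]{A comparison approach to linear-state differential games: a short proof of the integral transformation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Integral Transformation Method (ITM) of Boucekkine et al.\ (2025) reduces control problems and differential games that are linear in the state to static problems indexed by time. We give a short proof of its main theorem. It uses the product rule and one observation: a control that alternates between two given controls can have a convergent payoff only if their boundary term at infinity vanishes. The resulting comparison formula gives sufficiency, necessity, uniqueness, and existence, for one player and for $N$ players. Once the payoffs are defined, no growth bound, transversality assumption, or measurable selection theorem is needed. That they are defined must be assumed or checked: an example shows that the original hypotheses, read literally, imply neither this nor the theorem.
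\end{abstract}

\maketitle

\section{Introduction}

Infinite-horizon models become tractable when the state enters the dynamics and the payoff linearly and separately from the controls. A unit of the state then has a shadow price $\bb(t)$ that does not depend on anyone's decisions. One expects a policy to be optimal when, at each date, it maximizes the current payoff plus the value of what it adds to the state. \cite{ITM}, henceforth \emph{the ITM paper}, make this precise in their Theorem 2.4 (optimal control) and extend it in their Theorem 2.9 (open-loop Nash equilibria). Their proof exchanges two infinite integrals and then integrates the value of the static, or ``temporary,'' problem. In the game, it also invokes a measurable selection theorem. In this paper, we derive both results from one elementary comparison of two controls.

The idea is as follows. By the product rule, the payoff difference between two controls up to date $T$ equals the accumulated difference of their temporary objectives, less a boundary term. We do not estimate this term. Instead, we consider a third control, which alternates between the two on very long intervals. At the switching dates, its boundary term is alternately close to the original one and close to zero. Since that term has a limit, the original one tends to zero.

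Two points about the scope of the result should be made at once. First, the ITM paper asks that the integral defining $\bb(t)$ be well defined and bounded. To justify the exchange of integrals, the bound should be read as a bound on the integral of the norm. Under this reading we prove the optimal control theorem in full. Under the literal reading the theorem is false (Example \ref{ex:one}), so we cannot prove it. We show that all that is missing is convergence of the objective for controls that satisfy the control constraints. Our version therefore covers every problem in which the transformation formula of the ITM paper is valid. Second, the same convergence is needed in the game, where necessity and uniqueness also require that a deviating player face the same constraints in the dynamic and in the temporary game (Example \ref{ex:two}). With this understood, we prove these two statements without the original semicontinuity and coercivity hypotheses.

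The rest of the paper is organized as follows. Following a review of related work, Section 2 proves the comparison formula and draws its consequences. Section 3 checks our hypotheses in the climate model that motivated the ITM, and Section 4 concludes. The Appendices contain the proof for $N$ players and the two examples.

\subsection{Relation to the Literature}

Tractable games of this kind go back at least to \cite{Dockner}. \cite{Spatial} transform the objective of a spatial pollution game, and the ITM paper states the method in general. The theorems below, and the temporary problems in them, are theirs.

Applying the product rule to the costate and the difference of two trajectories is the classical route to sufficiency; see \cite{Mangasarian} and \cite{Leitmann}. On an infinite horizon, it leaves a transversality condition to be verified; see \cite{Seierstad}. The discounted price $e^{-\rho t}\bb(t)$ is the explicit costate studied by \cite{Aseev}. Closest to our analysis, \cite{Belyakov} characterizes overtaking optimality in problems that are linear in the state. His criterion is a limit of integrals involving truncated costates, to be checked against every competing control. We show that such a check is unnecessary when payoffs converge.

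Our tools are also old. The alternating intervals are the device by which \cite{Steinhaus} proved that no regular summation matrix sums every sequence of zeros and ones. We know of no earlier use of it for the present theorem. The passage from integral to pointwise optimality is the subject of Theorem 14.60 in \cite{RW}, which we do not use. The deviations in Appendix \ref{app:proofs} come from the lexicographic choice of \cite{Filippov}. The extension to Borel data follows the usual proof of Choquet's capacitability theorem; see \citet[Section 30]{Kechris}.

\section{The Comparison Method}

All data and controls are Borel measurable, and vector inequalities are componentwise. We write $L^1_\rho$ for the functions on $\R_+$ that are integrable against $e^{-\rho t}dt$, where $\rho>0$, and $^*$ for the transpose.

\subsection{The single-player case: optimal control}

A control $\bu:\R_+\to\R^k$ drives a state $\bx=\bx^{\bu}:\R_+\to\R^n$ through
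\begin{equation}\label{eq:state}
\bx'(t)=\bA(t)\bx(t)+\bff(t,\bu(t)),\qquad \bx(0)=\bx_0.
\end{equation}
Its payoff is $\J(\bx_0;\bu):=\lim_{T\to\infty}\J_T(\bu)$, where
\[
\J_T(\bu):=\int_0^T e^{-\rho t}\big[\langle\ba(t),\bx^{\bu}(t)\rangle+h(t,\bu(t))\big]dt
\]
and $h$ is real-valued. Given vector-valued constraint maps $\bl$ and $\bg$, let
\begin{align*}
\V&:=\big\{\bu\in L^1_\rho:\ h(\cdot,\bu(\cdot))\in L^1_\rho,\ \ \bl(t,\bu(t))\le\mathbf 0\ \ \forall t\ge0\big\},\\
\U(\bx_0)&:=\big\{\bu\in\V:\ \bg(t,\bx^{\bu}(t))\le\mathbf 0\ \ \forall t\ge0\big\}.
\end{align*}
A control is \emph{optimal at} $\bx_0$ if it maximizes $\J(\bx_0;\cdot)$ over the admissible set $\U(\bx_0)$. Without state constraints, $\U(\bx_0)=\V$.

\begin{Assumption}\label{as:one}\leavevmode
\begin{enumerate}[(i)]
\item $\bA$ and $\ba$ are locally integrable. We let $\Phi$ solve $\Phi'=\bA\Phi$, $\Phi(0)=I$, and set $\Phi(t,s):=\Phi(t)\Phi(s)^{-1}$.
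\item $\bff(\cdot,\bu(\cdot))$ is locally integrable for each $\bu\in\V$.
\item For each $t\ge0$, the integral $\bb(t):=\int_t^\infty e^{-\rho(s-t)}\Phi(s,t)^*\ba(s)\,ds$ converges.
\item The objective is defined: $\J_T(\bu)$ has a finite limit for each $\bu\in\V$ and each $\bx_0$.
\end{enumerate}
\end{Assumption}

\begin{Remark}[The original hypotheses]\label{rem:hyp}
Assumption 2.1 of the ITM paper implies (i)--(iii). It also requires that $|\bff(t,\bu)|\le C(1+|\bu|)$ and that $\bb$ be bounded. Suppose that the latter bound holds with the norm inside the integral:
\begin{equation}\label{eq:abs}
M:=\sup_{t\ge0}\int_t^\infty e^{-\rho(s-t)}|\Phi(s,t)^*\ba(s)|\,ds<\infty.
\end{equation}
Then (iv) holds too. Indeed, variation of constants and Tonelli's theorem give
\[
\int_0^\infty e^{-\rho t}|\langle\ba(t),\bx^{\bu}(t)\rangle|\,dt\le M|\bx_0|+MC\int_0^\infty e^{-\rho t}(1+|\bu(t)|)\,dt<\infty.
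\]
Neither bound is used in our proofs. Without state constraints, (iv) only says that each admissible control has a payoff. In general, it is part of what the transformation formula (Proposition 2.2 of the ITM paper) asserts, so it holds whenever that formula does.\hfill$\square$
\end{Remark}

The \emph{temporary problem} at date $t$ is
\begin{equation}\label{eq:temp}
\max_{\bu\in\R^k:\ \bl(t,\bu)\le\mathbf 0}H(t,\bu),\qquad H(t,\bu):=\langle\bb(t),\bff(t,\bu)\rangle+h(t,\bu).
\end{equation}
The next result links it to the dynamic problem.

\begin{Proposition}[Comparison]\label{pr:comp}
Let Assumption \ref{as:one} hold, and let $\bu,\bv\in\V$ be such that $\Delta(t):=H(t,\bu(t))-H(t,\bv(t))\ge0$ for a.e.\ $t$. Then
\begin{equation}\label{eq:comp}
\J(\bx_0;\bu)-\J(\bx_0;\bv)=\int_0^\infty e^{-\rho t}\Delta(t)\,dt.
\end{equation}
\end{Proposition}

\begin{proof}
For a Borel set $E\subseteq\R_+$, let $\bw_E\in\V$ equal $\bu$ on $E$ and $\bv$ elsewhere. By \eqref{eq:state}, $\bx^{\bw_E}-\bx^{\bv}=\Phi\,\by_E$, where
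\[
\by_E(t):=\int_{E\cap[0,t]}\bd(s)\,ds,\qquad \bd(t):=\Phi(t)^{-1}\big[\bff(t,\bu(t))-\bff(t,\bv(t))\big].
\]
Set $\bq(t):=e^{-\rho t}\Phi(t)^*\bb(t)=\int_t^\infty e^{-\rho s}\Phi(s)^*\ba(s)\,ds$ and $R_E:=\langle\bq,\by_E\rangle$. The product rule gives, a.e.,
\[
e^{\rho t}R_E'=-\langle\ba,\bx^{\bw_E}-\bx^{\bv}\rangle+\langle\bb,\bff(\cdot,\bw_E)-\bff(\cdot,\bv)\rangle,
\]
and hence
\begin{equation}\label{eq:finite}
\J_T(\bw_E)-\J_T(\bv)+R_E(T)=\int_{E\cap[0,T]}e^{-\rho t}\Delta(t)\,dt.
\end{equation}
The payoffs converge and the right-hand side is nondecreasing in $T$. Thus every $R_E$ has a limit at infinity, possibly $+\infty$. It remains to show that the limit of $R_{\R_+}$ is zero.

Since $\bq(t)\to\mathbf 0$, we can choose dates $T_m\uparrow\infty$, one after the other, such that
\[
\varepsilon_m:=|\bq(T_{m+1})|\int_0^{T_m}|\bd(s)|\,ds\longrightarrow0.
\]
Let $E$ be the union of the intervals $[T_m,T_{m+1})$ with $m$ even. The last interval before $T_{m+1}$ lies outside $E$ for odd $m$, and inside $E$ for even $m$. Therefore
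\[
|R_E(T_{m+1})|\le\varepsilon_m\quad(m\text{ odd}),\qquad
|R_E(T_{m+1})-R_{\R_+}(T_{m+1})|\le\varepsilon_m\quad(m\text{ even}).
\]
The first inequality gives $\lim R_E=0$, and the second then gives $\lim R_{\R_+}=0$.
\end{proof}

The control $\bw_E$ only needs to have a payoff. It need not satisfy the state constraints, so these play no role in the argument. We can now prove the main theorem of the ITM paper.

\begin{Theorem}[Optimal control]\label{th:oc}
Let Assumption \ref{as:one} hold.
\begin{enumerate}[(i)]
\item \emph{(Sufficiency)} If $\bu^*\in\U(\bx_0)$ solves \eqref{eq:temp} at a.e.\ date, it is optimal at $\bx_0$. Without state constraints, it is optimal at every initial state.
\item \emph{(Necessity)} If such a $\bu^*$ exists, every control that is optimal at $\bx_0$ solves \eqref{eq:temp} at a.e.\ date.
\item \emph{(Uniqueness)} If, moreover, \eqref{eq:temp} has only one solution at a.e.\ date, every control that is optimal at $\bx_0$ equals $\bu^*$ a.e.
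\item \emph{(Existence)} Suppose that there are no state constraints and that \eqref{eq:temp} is solvable at a.e.\ date. Any measurable selection $\hat\bu$ of its solutions with $\hat\bu\in L^1_\rho$ and $h(\cdot,\hat\bu(\cdot))\in L^1_\rho$ is optimal at every initial state.\footnote{On the exceptional null set, a selection is understood to take feasible values. A footnote in the ITM paper adds that semicontinuity provides an integrable selection. We do not claim this: for $\bff=\mathbf 0$ and $h=-(u-e^{\rho t})^2$, the only selection is not in $L^1_\rho$.}
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\bv\in\U(\bx_0)$. As $\bv(t)$ is feasible in \eqref{eq:temp}, Proposition \ref{pr:comp} applies to $\bu^*$ and $\bv$. It shows that $\J(\bx_0;\bu^*)\ge\J(\bx_0;\bv)$, with equality exactly when $\Delta=0$ a.e., that is, when $\bv$ also solves \eqref{eq:temp} at a.e.\ date. Since neither $\V$ nor $H$ depends on $\bx_0$, this proves (i)--(iii). In (iv), $\hat\bu$ belongs to $\V=\U(\bx_0)$, so (i) applies.
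\end{proof}

\subsubsection{Comparison versus transformation}
The transformation evaluates each payoff separately, which calls for control of a double integral over an unbounded region. The classical sufficiency argument calls for an estimate of the boundary term. Proposition \ref{pr:comp} needs neither, and we never integrate the value of \eqref{eq:temp}. When \eqref{eq:abs} holds, the exchange of integrals is legitimate and itself brief, and Remark \ref{rem:hyp} uses the same estimate to see that payoffs exist. In that subclass, the saving lies in the remaining steps, above all in the game. Outside it, the transformation formula can fail while Theorem \ref{th:oc} still applies; see the end of Example \ref{ex:one}.

\subsection{The $N$-player case: Nash equilibria}

The control in \eqref{eq:state} is now a profile $\bu=(\bu^1,\dots,\bu^N)$, with $\bu^i$ valued in $\R^{k_i}$. Player $i$ has data $\rho_i,\ba^i,h^i,\bl^i,\bg^i$, where $h^i$ and $\bl^i$ may depend on the whole profile. These define $\J^i$, $\bb^i$, and $H^i$ as before. Let
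\[
\V^i:=\big\{\bu:\ \bu^j\in L^1_{\rho_j}\text{ and }h^j(\cdot,\bu(\cdot))\in L^1_{\rho_j}\ \ \forall j,\quad \bl^i(t,\bu(t))\le\mathbf 0\ \ \forall t\ge0\big\}.
\]

\begin{Assumption}\label{as:two}
For each $i$, Assumption \ref{as:one} holds with $\rho_i,\ba^i,h^i,\V^i$ in place of $\rho,\ba,h,\V$.\footnote{With a common discount rate, Remark \ref{rem:hyp} verifies this. With different rates, convergence is a further restriction, which the ITM paper needs as well: if $x'=u^2$, $a^1=1$, $\rho_1=1$, and $\rho_2=3$, the control $u^2(t)=e^{2t}$ of player 2 makes the state integral of player 1 diverge.}
\end{Assumption}

\begin{Definition}[Dynamic and temporary equilibria]\label{def:NE}
A profile is \emph{admissible} if it lies in every $\V^i$ and its trajectory satisfies every state constraint. An admissible profile is an \emph{open-loop Nash equilibrium} at $\bx_0$ if no player $i$ can raise $\J^i$ by a unilateral change that stays in $\V^i$ and respects $\bg^i\le\mathbf 0$. The set $\NE_t$ consists of the points $\bu$ such that, for each $i$, $\bu^i$ maximizes $H^i(t,\cdot,\bu^{-i})$ subject to $\bl^i(t,\cdot,\bu^{-i})\le\mathbf 0$.
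\end{Definition}

In the dynamic game of the ITM paper, a deviation must respect the constraints of all players. This is the special case in which each $\bl^i$ is replaced by $(\bl^1,\dots,\bl^N)$, and likewise for $\bg^i$. The replacement can only enlarge $\NE_t$, so parts (i) and (iv) below contain the original statements. Parts (ii) and (iii) hold under either convention, provided that it is used in both games.

\begin{Theorem}[Open-loop Nash equilibria]\label{th:nash}
Let Assumption \ref{as:two} hold.
\begin{enumerate}[(i)]
\item \emph{(Sufficiency)} An admissible profile with $\hat\bu(t)\in\NE_t$ for a.e.\ $t$ is an equilibrium at $\bx_0$. Without state constraints, it is one at every initial state.
\end{enumerate}
Suppose now that there are no state constraints.
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item \emph{(Necessity)} An equilibrium $\bar\bu$ at $\bx_0$ satisfies $\bar\bu(t)\in\NE_t$ for a.e.\ $t$, and is an equilibrium at every initial state.
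\item \emph{(Uniqueness)} If $\NE_t$ has at most one element for a.e.\ $t$, any two equilibria agree a.e.
\item \emph{(Existence)} If $\NE_t\ne\emptyset$ for a.e.\ $t$, any measurable selection $\hat\bu$ of $t\mapsto\NE_t$ with $\hat\bu^i\in L^1_{\rho_i}$ and $h^i(\cdot,\hat\bu(\cdot))\in L^1_{\rho_i}$ for all $i$ is an equilibrium at every initial state.
\end{enumerate}
\end{Theorem}

The proof is in Appendix \ref{app:proofs}. For necessity, there is no need to select a best reply at every date and prove that it is integrable. A bounded improvement on a bounded set of dates is enough, and it can be written down explicitly.

\section{The climate model}

The ITM paper applies its method to a two-country version of the model of \cite{Golosov}. The state consists of a permanent and a transitory carbon stock, the latter decaying at rate $\phi\ge0$. Net emissions $G(t,\bu)$ grow at most linearly in the controls, and the two countries share the discount rate $\rho$. With damage coefficients $\gamma_i$ and carbon-cycle shares $\phi_L,\phi_0$, the data are
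\[
\bA=\begin{pmatrix}0&0\\0&-\phi\end{pmatrix},\qquad
\bff=\begin{pmatrix}\phi_L\\(1-\phi_L)\phi_0\end{pmatrix}G,\qquad
\ba^i=-\gamma_i\begin{pmatrix}1\\1\end{pmatrix}.
\]
Since $|\Phi(s,t)^*\ba^i|\le\sqrt2\,\gamma_i$ for $s\ge t$, condition \eqref{eq:abs} holds, and Remark \ref{rem:hyp} gives Assumption \ref{as:two}. The temporary objective of country $i$ is
\[
H^i=h^i-\gamma_i\Big[\frac{\phi_L}{\rho}+\frac{(1-\phi_L)\phi_0}{\rho+\phi}\Big]G,
\]
as in the ITM paper. Thus Example \ref{ex:one} does not affect the reduction of this model.

\section{Conclusions}

We derived the reduction of linear-state problems to temporary ones from a single comparison formula. Its proof rests on two facts: controls can be spliced, and each spliced control has a payoff. Bounds on the shadow price and on the dynamics are one way to verify the second fact, and have no other role.

\begin{small}
\begin{thebibliography}{99}

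\bibitem[Aseev and Veliov(2019)]{Aseev}
Aseev, S.~M. and Veliov, V.~M. (2019). Another view of the maximum principle for infinite-horizon optimal control problems in economics. \emph{Russian Mathematical Surveys}, 74(6):963--1011.

\bibitem[Belyakov(2019)]{Belyakov}
Belyakov, A.~O. (2019). On a sufficient condition for infinite horizon optimal control problems. arXiv:1909.07379.

\bibitem[Boucekkine et~al.(2022)]{Spatial}
Boucekkine, R., Fabbri, G., Federico, S., and Gozzi, F. (2022). A dynamic theory of spatial externalities. \emph{Games and Economic Behavior}, 132:133--165.

\bibitem[Boucekkine et~al.(2025)]{ITM}
Boucekkine, R., Fabbri, G., Federico, S., Gozzi, F., Loch-Temzelides, T., and Ricci, C. (2025). An integral transformation approach to differential games: a climate model application. arXiv:2501.01749.

\bibitem[Dockner et~al.(1985)]{Dockner}
Dockner, E., Feichtinger, G., and J{\o}rgensen, S. (1985). Tractable classes of nonzero-sum open-loop Nash differential games: theory and examples. \emph{Journal of Optimization Theory and Applications}, 45:179--197.

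\bibitem[Filippov(1962)]{Filippov}
Filippov, A.~F. (1962). On certain questions in the theory of optimal control. \emph{SIAM Journal on Control}, 1:76--84.

\bibitem[Golosov et~al.(2014)]{Golosov}
Golosov, M., Hassler, J., Krusell, P., and Tsyvinski, A. (2014). Optimal taxes on fossil fuel in general equilibrium. \emph{Econometrica}, 82(1):41--88.

\bibitem[Kechris(1995)]{Kechris}
Kechris, A.~S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

\bibitem[Leitmann and Stalford(1971)]{Leitmann}
Leitmann, G. and Stalford, H. (1971). A sufficiency theorem for optimal control. \emph{Journal of Optimization Theory and Applications}, 8:169--174.

\bibitem[Mangasarian(1966)]{Mangasarian}
Mangasarian, O.~L. (1966). Sufficient conditions for the optimal control of nonlinear systems. \emph{SIAM Journal on Control}, 4:139--152.

\bibitem[Rockafellar and Wets(1998)]{RW}
Rockafellar, R.~T. and Wets, R.~J.-B. (1998). \emph{Variational Analysis}. Springer.

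\bibitem[Seierstad and Syds{\ae}ter(1987)]{Seierstad}
Seierstad, A. and Syds{\ae}ter, K. (1987). \emph{Optimal Control Theory with Economic Applications}. North-Holland.

\bibitem[Steinhaus(1911)]{Steinhaus}
Steinhaus, H. (1911). Some remarks on the generalization of the notion of limit (in Polish). \emph{Prace Matematyczno-Fizyczne}, 22:121--134.

\end{thebibliography}

\appendix

\section{The $N$-player case: proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem \ref{th:nash}]
The set $\V^i$ is closed under the splicing $(\bu,\bv)\mapsto\bw_E$. Hence Proposition \ref{pr:comp} holds, with the same proof, for $\J^i$ and $H^i$ on $\V^i$. Applied to $\hat\bu$ and a deviation of player $i$, it gives (i), and (iv) is a special case of (i). Part (iii) and the last claim of (ii) follow from the first claim of (ii), which we now prove.

Fix $i$, write $\pi(t,\bv):=t$, and set
\[
W(t,\bv):=H^i(t,\bv,\bar\bu^{-i}(t)),\qquad
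F:=\{(t,\bv)\in\R_+\times\R^{k_i}:\ \bl^i(t,\bv,\bar\bu^{-i}(t))\le\mathbf 0\}.
\]
The feasible improvements form the Borel set $B:=\{(t,\bv)\in F:\ W(t,\bv)>W(t,\bar\bu^i(t))\}$. We must show that $\pi B$ is null.

\smallskip
\emph{Step 1: an explicit deviation.} Let $K\subseteq F$ be compact. For $t\in\pi K$, let $\sigma(t)$ be the lexicographically smallest $\bv$ with $(t,\bv)\in K$. The map $\sigma$ is Borel. Indeed, for a compact $L\subset\R^p\times\R$, the function $y\mapsto\min\{z:(y,z)\in L\}$, defined on the compact projection of $L$, has compact sublevel sets, and $\sigma$ is obtained by composing $k_i$ such choices.

We claim that $E_K:=\{t\in\pi K:\ (t,\sigma(t))\in B\}$ is null. For $m\in\N$, let player $i$ switch to $\sigma(t)$ at those dates $t\in E_K$ where $|h^j(t,\sigma(t),\bar\bu^{-i}(t))|\le m$ for all $j$. As $K$ is bounded, the new profile lies in $\V^i$. By \eqref{eq:comp}, the switch strictly raises $\J^i$ unless those dates form a null set. Letting $m\to\infty$ proves the claim.

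\smallskip
\emph{Step 2: semicontinuous data.} Suppose, as the ITM paper does in (ii), that $(t,\bv)\mapsto\bl^i(t,\bv,\bar\bu^{-i}(t))$ is lower semicontinuous and that $W$ is upper semicontinuous on $F$. Then the countably many sets
\[
K=\{(t,\bv)\in F:\ W(t,\bv)\ge r,\ \ t+|\bv|\le m\},\qquad r\in\mathbb Q,\ m\in\N,
\]
are compact. If $(t,\bv)\in B$, take $r$ with $W(t,\bar\bu^i(t))<r\le W(t,\bv)$ and $m\ge t+|\bv|$. Then $t\in E_K$. Hence $\pi B$ is null, which proves the original necessity statement.

\smallskip
\emph{Step 3: Borel data.} This step serves only to remove semicontinuity, which the original statement of (iii) does not mention. It uses one outside fact: every nonempty Borel subset of a Euclidean space is a continuous image of $\N^\N$ \citep[Theorem 13.7]{Kechris}.

Suppose that $\pi B$ has outer measure greater than some $c>0$. Let $\psi:\N^\N\to B$ be continuous and onto. Outer measure is continuous along increasing sequences of sets. We can thus choose $n_1,n_2,\dots$ in turn so that each $S_m:=\{s:\ s_j\le n_j\ \forall j\le m\}$ has an image $\pi\psi(S_m)$ of outer measure greater than $c$. The set $S:=\bigcap_mS_m$ is compact, and so is $K:=\psi(S)\subseteq B$.

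Every open set $O\supseteq\pi K$ contains some $\pi\psi(S_m)$. Otherwise, there would be points $s^{(m)}\in S_m$ with $\pi\psi(s^{(m)})\notin O$, and a diagonal subsequence would converge to some $s\in S$ with $\pi\psi(s)\notin O$. Hence $\pi K$ has measure at least $c$. But $K\subseteq B$ gives $\pi K=E_K$, contradicting Step 1.
\end{proof}

\section{Two examples}

\begin{Example}[A bounded shadow price is not enough]\label{ex:one}
Let $\rho=1$, $\bx_0=\mathbf 0$, and $u\in\R$, with no constraints, and
\[
\bA(t)=\begin{pmatrix}0&-e^t\\0&-1\end{pmatrix},\qquad
\bff(t,u)=\begin{pmatrix}0\\u\end{pmatrix},\qquad
\ba(t)=\begin{pmatrix}1\\e^t\end{pmatrix},\qquad h(t,u)=-\frac{u^2}{2}.
\]
Then
\[
\Phi(t+\tau,t)=\begin{pmatrix}1&-\tau e^t\\0&e^{-\tau}\end{pmatrix},\qquad
\bb(t)=\int_0^\infty e^{-\tau}\begin{pmatrix}1\\e^t(1-\tau)\end{pmatrix}d\tau=\begin{pmatrix}1\\0\end{pmatrix}.
\]
The integral converges absolutely and $\bb$ is constant, so Assumption 2.1 of the ITM paper holds as printed. Here $H=-u^2/2$, whose unique maximizer $u^*\equiv0$ has payoff $0$. However, $u\equiv1$ gives $\bx(t)=(1+t-e^t,\,1-e^{-t})$, so that $\langle\ba(t),\bx(t)\rangle=t$ and
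\[
\J(\mathbf 0;1)=\int_0^\infty e^{-t}\Big(t-\frac12\Big)dt=\frac12>0.
\]
Thus sufficiency fails. It still fails under the state constraint $|\langle\ba(t),\bx(t)\rangle|\le t$, although every admissible payoff then converges absolutely. This is why Assumption \ref{as:one}(iv) is imposed on $\V$ rather than on $\U(\bx_0)$.

Now take $\bff=(u,1)$ instead, with no constraints. Then $\langle\ba(t),\bx(t)\rangle=t+\int_0^tu(s)\,ds$, Assumption \ref{as:one} holds, and Theorem \ref{th:oc} shows that $u\equiv1$ is optimal. Yet $\J(\mathbf 0;u)=1+\int_0^\infty e^{-t}H(t,u(t))\,dt$, whereas the transformation formula would give the integral alone.
\end{Example}

\begin{Example}[The two games must share their constraints]\label{ex:two}
Let $\bff=\ba^1=\ba^2=\mathbf 0$. Two players choose scalars $u$ and $v$, with $h^1=-(u-1)^2$ and $h^2=-(v^2-1)^2$. Player 1 is unconstrained, while the constraint of player 2 is $u\le0$. Suppose that dynamic deviations must respect all constraints and temporary deviations only the player's own, as in the printed definitions of the ITM paper. Then $(0,1)$ and $(0,-1)$ are both open-loop equilibria. But $\NE_t$ is empty, since the temporary best reply $u=1$ leaves player 2 with no feasible choice. Under this mixed convention, both necessity and uniqueness fail.
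\end{Example}

\end{small}
\end{document}
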